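\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{The Inductive Construction}
\numberwithin{equation}{section}

\begin{document}
\title{Filling small loops in Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first singular homology group of a metric space carries a pseudometric, due to Georgakopoulos, which records how much area must be added to the space to make two cycles homologous. We prove his conjecture that every Peano continuum has a metric for which the resulting complete group is the first \v{C}ech homology group. The proof embeds the continuum in a Hilbert space so that every small loop cancels against finitely many smaller loops at a negligible cost in area.
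\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Introduction}

In a space with arbitrarily small essential loops, singular homology sees much more than the holes of the space. An infinite product of commutators in the Hawaiian earring winds zero times around each circle and yet need not be null-homologous \cite{EKearring}. The same thing happens in the end compactification of a locally finite graph \cite{DS}. There, the group that supports the classical theorems about cycles is the topological cycle space of Diestel and K\"uhn \cite{DK}, which agrees with \v{C}ech homology.

Georgakopoulos \cite{Gcycles} proposed a geometric way to discard the superfluous classes in any metric space. Two singular classes are declared to be close if they become equal after discs and cylinders of small total area are glued to the space. The completion $\hat H_d$ of singular homology with respect to this distance has a natural notion of length, and he proved that, for a compact space, each of its elements is an infinite sum of cycles of least possible total length.

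The group $\hat H_d$ depends on the metric $d$. Georgakopoulos conjectured that every Peano continuum has a compatible metric for which $\hat H_d$ coincides with the first \v{C}ech homology group \cite[Conjecture 1.7]{Gcycles}, and he verified this for end compactifications of locally finite graphs. We know of no further progress. The purpose of this paper is to prove the conjecture in general.

\subsection{Main Results}

The \textit{area} of a metric space is its $2$-dimensional Hausdorff measure $\mch^2$, computed from the sums $\sum_i\diam(U_i)^2$. The following definitions are from \cite[Section 3]{Gcycles}.

\begin{definition}
Let $(X,d)$ be a compact metric space and let $G$ be an abelian group.
\begin{enumerate}
\item An \textit{area extension} of $X$ is a metric space $X'$ containing $X$ isometrically such that each component of $X'\setminus X$ is homeomorphic to an open disc or an open annulus. Its \textit{excess area} is the sum of the areas of these components.
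\item For $a,b\in H_1(X;G)$, let $d_1(a,b)$ be the infimum of the excess areas of those area extensions $X'$ for which $a$ and $b$ have the same image in $H_1(X';G)$.
\item $H_d(X;G)$ is the metric group obtained from $H_1(X;G)$ by identifying classes at $d_1$-distance zero, and $\hat H_d(X;G)$ is its completion.
\end{enumerate}
\end{definition}

We topologize the \v{C}ech homology group $\check H_1(X;G)$ as an inverse limit of discrete groups. Our main result places no restriction on the dimension of $X$, and one metric serves for all coefficient groups.

\begin{theorem}\label{mainthm}
Every Peano continuum $X$ has a compatible metric $d$ such that, for every abelian group $G$, the canonical homomorphism $H_1(X;G)\to\check H_1(X;G)$ induces an isomorphism of topological groups
\[\hat H_d(X;G)\cong\check H_1(X;G).\]
\end{theorem}

Whatever the metric, a class that is visible in \v{C}ech homology cannot be killed with arbitrarily little area (Lemma \ref{lowerbound}). The substance of Theorem \ref{mainthm} lies in the opposite estimate, which we prove for homotopy and with discs alone.

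\begin{theorem}\label{fillingthm}
Every Peano continuum $X$ has a compatible metric $d$ with the following property. For each $\epsilon>0$, there are $r>0$ and an area extension $X'$ of $(X,d)$ such that
\begin{enumerate}
\item the excess area of $X'$ is less than $\epsilon$,
\item every component of $X'\setminus X$ is an open disc,
\item every loop in $X$ of diameter less than $r$ is null-homotopic in $X'$.
\end{enumerate}
\end{theorem}

At each scale, finitely many loops generate all loops of that scale modulo smaller ones. The difficulty is that these generators may overlap, like the triangles of a fine triangulation of a square, so that their total filling area cannot be made small by a choice of metric. We therefore change the generators. While constructing an embedding of $X$ in a Hilbert space, we multiply each generator by conjugates of much smaller loops and arrange for the image of the product to cancel. The smaller loops are left to the next stage, and the null-homotopies in Theorem \ref{fillingthm} result from infinitely many such deferrals. This is a branching form of the Eilenberg--Mazur swindle; see \cite[Section 5]{Brazas} for the version in which each loop is cancelled against a single smaller loop.

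The paper is organized as follows. Section 2 fixes notation and collects facts about finite graphs in $X$. In Section 3, we compare $d_1$ with \v{C}ech homology for an arbitrary metric. In Section 4, we assemble null-homotopies from infinitely many finite splittings. Section 5 contains the cancellation technique, which uses the Cantor--Bendixson decomposition of the set where small circles accumulate. In Section 6, we construct the metric and prove both theorems. Section 7 applies Theorem \ref{mainthm} to give a counterexample to a planarity criterion conjectured in \cite{Gcycles}.

\section{Preliminaries and notation}

Throughout, $X$ is a Peano continuum. Recall that connected open subsets of $X$ are arcwise connected \cite[Chapter 8]{Nadler}. We fix a compatible metric $\rho$ with $\diam X<1$ such that any two points at distance $<t$ are joined by a path of diameter $<t$. Such a metric is obtained from any compatible metric by taking the infimum of the diameters of connecting paths. Open $\rho$-balls are path connected. Distances and diameters in $X$ refer to $\rho$ unless we say otherwise. We write $\alpha\cdot\beta$ for concatenation of paths, $\alpha^-$ for the reverse path, and $g\alpha$ for $g\circ\alpha$.

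A \textit{graph} in $X$ is a subspace $\Gamma$ with the structure of a finite simplicial complex of dimension at most one. We subdivide graphs freely, and when a graph is enlarged, its old edges keep their linear structure. Paths in graphs are edge paths. We abbreviate ``piecewise linear'' to PL.

\begin{lemma}\label{joining}
Let $\Gamma$ be a graph, let $V\subseteq X$ be open, and let $A\subseteq V$ be an arc. By adding finitely many subarcs of $A$ to $\Gamma$, one can obtain a graph $\Gamma'$ such that the endpoints of $A$ are joined by an arc in $\Gamma'\cap V$.
\end{lemma}

\begin{proof}
The components of $\Gamma\cap V$ are open and closed in $\Gamma\cap V$. Hence $A$ meets only finitely many of them, each in a compact set. Follow $A$ until it first meets one of these components, travel within that component to the last point of $A$ lying in it, and repeat. This reaches the other end of $A$ using finitely many subarcs of $A$, whose interiors miss $\Gamma$ and one another.
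\end{proof}

We write $|\cdot|$ for the maximum norm on $\bbr^n$, and $B(p,t)$ for the open ball in this norm. Closed balls are products of intervals, so the Tietze theorem applies to maps into them.

\begin{lemma}\label{plapprox}
Let $\Gamma\subseteq\Gamma'$ be graphs and let $g:X\to\bbr^n$ be a map that is PL on $\Gamma$. Let $E\subseteq X$ be a closed set such that $g$ is constant near each point of $E\cap\ov{\Gamma'\setminus\Gamma}$. Then $g$ is a uniform limit of maps that are PL on $\Gamma'$ and agree with $g$ on $\Gamma\cup E$. These maps may be taken to be constant on each edge of $\Gamma'$ on which $g$ is constant.
\end{lemma}

\begin{proof}
Interpolate $g$ linearly on a fine subdivision of $\ov{\Gamma'\setminus\Gamma}$. The difference between the result and $g|_{\Gamma'}$ is small, and it vanishes on $\Gamma\cup(E\cap\Gamma')$ once the subdivision is fine enough. Extend this difference by zero over $E$, and then over $X$ by the Tietze theorem.
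\end{proof}

\begin{definition}
Two PL paths $c,c'$ in $\bbr^n$ are \textit{thinly equivalent}, written $c\sim c'$, if they are path-homotopic within some finite union of line segments. A PL loop is \textit{thin} if it is thinly equivalent to a constant loop.
\end{definition}

The thin equivalence classes of PL loops at a given point form a group. Since the inclusion of a subgraph is $\pi_1$-injective, a thin loop has a PL null-homotopy within its own image.

Let $\|\cdot\|$ be a norm induced by an inner product. The \textit{area} of a locally Lipschitz map $u$ from a plane region is $\int\|\partial_1u\wedge\partial_2u\|$. If $u$ is injective and locally takes values in finite-dimensional subspaces, the area formula \cite[3.2.3]{Federer} shows that $\mch^2$ of its image is $4/\pi$ times this number. A thin loop bounds a Lipschitz disc of area zero in its own image. For PL loops $c,c'$, let $A(c,c')$ be the area of the straight-line homotopy between them. Direct differentiation gives
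\begin{align}
A(c,c')&\leq \sup\|c'-c\|\cdot\max\{\operatorname{length}(c),\operatorname{length}(c')\},\label{areaone}\\
A(c,c+\phi v)&\leq \|v\|\int_0^1|\phi(t)|\,\|\dot c(t)\|\,dt,\label{areatwo}
\end{align}
where $v$ is a vector and $\phi$ is a real PL function. It is important that the derivative of $\phi$ does not appear in \eqref{areatwo}; it drops out because $v\wedge v=0$.

\section{Comparison with \v{C}ech homology}

In this section, fix a topological embedding $X\subseteq\ell^2$ and let $N_k$ be the open $1/k$-neighborhood of $X$ in the norm of $\ell^2$. Then $\check H_1(X;G)=\varprojlim_k H_1(N_k;G)$, and the canonical homomorphism is induced by the inclusions (see \cite{MS}). Put
\[K_k=\ker\big(H_1(X;G)\to H_1(N_k;G)\big).\]
The next lemma is standard (compare \cite{CC}), and we include the short proof.

\begin{lemma}\label{cechlemma}
Let $G$ be an abelian group.
\begin{enumerate}
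\item For each $r>0$, there is $k$ such that every element of $K_k$ is a finite $G$-linear combination of loops of diameter $<r$.
\item The image of $H_1(X;G)$ is dense in $\check H_1(X;G)$.
\end{enumerate}
In particular, $\check H_1(X;G)$ is the Hausdorff completion of $H_1(X;G)$ with respect to the subgroups $K_k$.
\end{lemma}

\begin{proof}
For $x\in N_k$, let $\psi x$ be a nearest point of $X$. For a singular $1$-simplex $\tau$ in $N_k$ of norm diameter $<1/k$, choose a path $\psi\tau$ in $X$ from $\psi(\tau(0))$ to $\psi(\tau(1))$, with $\psi\tau=\tau$ if $\tau$ lies in $X$. By uniform local connectedness, we may do this so that the diameters of the paths $\psi\tau$ tend to zero uniformly as $k\to\infty$.

For (1), suppose that a cycle $z$ in $X$ bounds a chain $\sum_i a_i\tau_i$ in $N_k$. After subdivision, $z=\psi z=\sum_ia_i\psi\partial\tau_i$. Each $\psi\partial\tau_i$ is a loop made of three paths, and it has diameter $<r$ if $k$ is large.

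For (2), fix $j$. If $k$ is large, then $\tau$ and $\psi\tau$ always lie in a common ball of radius $1/j$ centered in $X$. Straight-line homotopies then show that each finely subdivided cycle $z$ in $N_k$ is homologous in $N_j$ to $\psi z$. Thus the $j$-th coordinate of any element of $\check H_1(X;G)$ comes from $H_1(X;G)$.
\end{proof}

The following lemma uses the deformation argument of Federer and Fleming \cite{FF}.

\begin{lemma}\label{lowerbound}
Let $d$ be any compatible metric on $X$. For each $k$, there is $\epsilon>0$ such that every $a\in H_1(X;G)$ with $d_1(a,0)<\epsilon$ lies in $K_k$.
\end{lemma}

\begin{proof}
Choose a map $p:X\to\bbr^m\subseteq\ell^2$, with $m\geq2$, that is within $1/(3k)$ of the inclusion and whose coordinates are $L$-Lipschitz with respect to $d$, for some $L>0$. Choose $s>0$ so that a cube of side $s$ in $\bbr^m$ has diameter $<1/(3k)$, and set $\epsilon=s^2/(mL)^2$.

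Suppose $a$ vanishes in an area extension $X'$ of excess area $<\epsilon$. Every component of $X'\setminus X$ has positive area \cite[Chapter VII]{HW}, so there are countably many components and $\mch^2(X'\setminus X)<\epsilon$. Extend each coordinate of $p$ to an $L$-Lipschitz function on $X'$. The projection of $p(X'\setminus X)$ to any coordinate plane then has outer Lebesgue measure at most $L^2\epsilon=s^2/m^2$.

For $t\in[0,s)^m$, let $Z_t$ be the set of $x\in\bbr^m$ such that $x_i-t_i\in s\bbz$ for at least two indices $i$. There are fewer than $m^2$ coordinate planes, so we may choose $t$ such that $Z_t$ misses $p(X'\setminus X)$. Consider the cubical grid of side $s$ whose cubes are centered at the points of $t+s\bbz^m$. Let $Q$ be the union of the closed cubes meeting $p(X)$, and let $S$ be the $1$-skeleton of the grid. Then $Q\subseteq N_k$ and $p(X')\subseteq Q\cup(\bbr^m\setminus Z_t)$.

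For $j=m,m-1,\dots,2$ in turn, project each $j$-dimensional face not contained in $Q$ radially from its center to its boundary. These centers lie in $Z_t$, and each projection takes points outside $Z_t$ to points outside $Z_t$. We obtain a map $X'\to Q\cup S$ that agrees with $p$ on $X$. Since $H_1(Q;G)\to H_1(Q\cup S;G)$ is injective, $p_*a=0$ in $H_1(Q;G)$. Finally, $p|_X$ is homotopic in $N_k$ to the inclusion, so $a\in K_k$.
\end{proof}

\section{Splitting loops into smaller loops}

\begin{definition}
A loop $\lambda$ in $X$ \textit{splits within} $\epsilon$ into the loops $\alpha_1,\dots,\alpha_m$ (where $m\geq0$) if $\lambda$ is homotopic, in a subset of $X$ of diameter at most $\epsilon$, to a product of path-conjugates of the $\alpha_i$ or their reverses. Equivalently, there is a map into $X$ from a disc with $m$ holes, with image of diameter at most $\epsilon$, that traverses $\lambda$ on the outer boundary and the $\alpha_i$ on the boundaries of the holes.
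\end{definition}

\begin{lemma}\label{generators}
Let $0<s\leq r$ and let $\Gamma$ be a graph. There are a graph $\Gamma'\supseteq\Gamma$ and a finite set $\Lambda$ of loops in $\Gamma'$ of diameter $<2r$ such that every loop in $X$ of diameter $<r$ splits within $2r$ into members of $\Lambda$ and loops of diameter $<s$.
\end{lemma}

\begin{proof}
Put $t=s/10$ and choose a finite set $D$ such that the open $t$-balls about its points cover $X$. Let $T$ be the abstract graph with vertex set $D$ in which distinct points at distance $<3t$ are adjacent. By Lemma \ref{joining}, we can realize the edges of $T$ by arcs of diameter $<4t$ in a single graph $\Gamma'\supseteq\Gamma$. Let $\Lambda$ consist of those images of simple cycles of $T$ that have diameter $<2r$.

Given a loop $\lambda$ of diameter $<r$, cut it into paths of diameter $<t$ and join each division point to a point of $D$ by a path of diameter $<t$. Consecutive points of $D$ are equal or adjacent. This splits $\lambda$ into quadrilaterals of diameter $<7t$ and the image of a closed walk in $T$. The walk is a product of conjugates of simple cycles within the subgraph it traverses. Everything takes place within $5t$ of $\lambda$, hence in a set of diameter $<r+10t\leq 2r$.
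\end{proof}

\begin{lemma}\label{infiniteproduct}
For $n\geq N$, let $r_n,\epsilon_n>0$ with $\sum_n\epsilon_n<\infty$, and let $\mcl_n$ be a set of loops in $X$. Suppose that every loop of diameter $<r_n$ splits within $\epsilon_n$ into members of $\mcl_n$ and loops of diameter $<r_{n+1}$. Let $X'$ be a metric space containing $X$ topologically, in which each member of $\mcl_n$ bounds a singular disc of diameter at most $\epsilon_n'$, where $\epsilon_n'\to0$. Then every loop in $X$ of diameter $<r_N$ is null-homotopic in $X'$.
\end{lemma}

\begin{proof}
We extend the given loop over the unit disc, which we call the disc of level $N$. Suppose the map has been defined on the boundary of a disc $\Delta$ of level $n$ as a loop in $X$ of diameter $<r_n$. A splitting extends it over $\Delta$ minus finitely many round holes of radius $<2^{-n}$, whose closures are disjoint and lie in the interior of $\Delta$. Fill the holes that correspond to members of $\mcl_n$ with the given singular discs. The closures of the other holes are discs of level $n+1$.

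This defines a continuous map away from the points that lie in discs of every level. The splittings used inside a disc of level $n$ together have image of diameter at most $2\sum_{m\geq n}\epsilon_m$. Hence the boundary loops of any nested sequence of discs converge to a point of $X$, which we take as the value at the intersection of the sequence. The images of the discs of level $n$ now have diameters in $X'$ tending to zero uniformly. A point that lies in discs of every level lies in their interiors, so the map is also continuous at such points.
\end{proof}

\section{Fans and the cancellation of loops}

Let $Y$ be the closed set of those points of $X$ all of whose neighborhoods contain a simple closed curve. By the Cantor--Bendixson theorem \cite[Theorem 6.4]{Kechris}, there is a closed set $P\subseteq Y$ without isolated points, possibly empty, such that $Y\setminus P$ is countable. We first show that an arbitrarily small loop at a point of $Y$ can be given any prescribed image.

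\begin{lemma}\label{circlelemma}
Let $g:X\to\bbr^n$ be PL on a graph $\Gamma$, let $z\in Y\cap\Gamma$, and let $V$ be an open neighborhood of $z$. Let $K$ be a closed ball containing $g(\ov V)$, and let $c$ be a PL loop in $K$ based at $g(z)$. Then there are a graph $\Gamma'\supseteq\Gamma$, a loop $\mu$ in $\Gamma'\cap V$ based at $z$, and a map $g':X\to\bbr^n$ that is PL on $\Gamma'$, such that
\[g'=g\text{ on }\Gamma\cup(X\setminus V),\qquad g'(\ov V)\subseteq K,\qquad g'\mu\sim c.\]
\end{lemma}

\begin{proof}
Choose a connected open neighborhood $V_0\subseteq V$ of $z$ such that $\Gamma\cap V_0$ contains no simple closed curve. Since $z\in Y$, there is a simple closed curve $C\subseteq V_0$, and it contains an arc $J$ that misses $\Gamma$. Apply Lemma \ref{joining} to the arc $\ov{C\setminus J}$ in $V_0$ and then add $J$. This gives a graph containing $\Gamma$ and a simple closed curve $C'$ with $J\subseteq C'\subseteq V_0$.

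Apply Lemma \ref{joining} again to obtain a graph $\Gamma'$ with a possibly degenerate arc in $V_0$ that runs from $z$ to $C'$ and meets $C'$ only at its end. Let $\mu$ follow this arc, go once around $C'$, and return. After shrinking $J$, we may assume that $J$ is an edge of $\Gamma'$ and that $\mu=\alpha\cdot J\cdot\beta$, where $\alpha$ and $\beta$ miss the interior of $J$.

Set $g'=g$ on $\Gamma\cup(X\setminus V)$ and on the vertices of $\Gamma'$. Let $g'$ be linear on the new edges other than $J$, and let it traverse the path $(g'\alpha)^-\cdot c\cdot(g'\beta)^-$ on $J$. Then $g'\mu\sim c$. All new edges lie in $V$ and are mapped into $K$, so the Tietze theorem extends $g'$ over $\ov V$ with values in $K$.
\end{proof}

The change made in Lemma \ref{circlelemma} is as large as the loop $c$. Afterwards, other loops that are small in $X$ may have images of that size, so repeated use of the lemma need not converge. The next definition allows us to cut such images into small pieces based at images of points of $P$.

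\begin{definition}
Let $g:X\to\bbr^n$ be a map and let $\eta>0$. A \textit{fan of mesh} $\eta$ for $g$ consists of a finite set $\Sigma$ of paths in $X$ and bounded convex open sets $O_1\subseteq\dots\subseteq O_l$ in $\bbr^n$ such that
\begin{enumerate}
\item the paths in $\Sigma$ start at a common point $y$ and end in $P$, and $\Sigma$ contains the constant path at $y$,
\item $g(y)\in O_1$ and $\ov{O_1}\subseteq B(g(y),\eta)$,
\item for each $k<l$, the balls $B(g\sigma(1),\eta)$ for which $\sigma\in\Sigma$ and $g\sigma$ lies in $O_k$ cover $\ov{O_{k+1}}$.
\end{enumerate}
We call $y$ the \textit{origin} and $O_l$ the \textit{range} of the fan.
\end{definition}

By compactness, a fan of mesh $\eta$ for $g$ is also a fan of mesh $\eta$ for every map sufficiently close to $g$.

\begin{lemma}\label{fanfactor}
Suppose $g$ has a fan of mesh $\eta$ with origin $y$, and that the paths $g\sigma$, $\sigma\in\Sigma$, are PL. Then every PL loop based at $g(y)$ in the range of the fan is thinly equivalent to a finite product of loops
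\[g\sigma\cdot c\cdot(g\sigma)^-,\]
where $\sigma\in\Sigma$ and $c$ is a PL loop in $B(g\sigma(1),\eta)$ based at $g\sigma(1)$.
\end{lemma}

\begin{proof}
The classes of such products form a group $H$. Using the constant path, we see that $H$ contains all PL loops in $O_1$ based at $g(y)$. Suppose the same holds for $O_k$, and let $\gamma$ be a PL loop in $O_{k+1}$ based at $g(y)$. Write $\gamma=\gamma_1\cdots\gamma_m$, where $\gamma_i$ lies in $B_i=B(p_i,\eta)$, $p_i=g\sigma_i(1)$, and $g\sigma_i$ lies in $O_k$. We may take $\sigma_1$ and $\sigma_m$ to be constant.

The convex set $B_i\cap B_{i+1}$ contains $\gamma_i(1)$, and so it also contains the midpoint $q_i$ of the segment $e_i$ from $p_i$ to $p_{i+1}$. Between $\gamma_i$ and $\gamma_{i+1}$, insert the thin polygonal loop through the points
\[\gamma_i(1),\ q_i,\ p_i,\ p_{i+1},\ q_i,\ \gamma_i(1).\]
This gives $\gamma\sim c_1\cdot e_1\cdot c_2\cdots e_{m-1}\cdot c_m$, where $c_i$ is a loop in $B_i$ based at $p_i$. Hence $\gamma$ is thinly equivalent to a product of the loops $g\sigma_i\cdot c_i\cdot(g\sigma_i)^-$ and $g\sigma_i\cdot e_i\cdot(g\sigma_{i+1})^-$. Those of the second kind lie in the convex set $O_k$, so the class of $\gamma$ belongs to $H$.
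\end{proof}

Fans can be created near any point of $P$ at almost no cost in area. In the next lemma, areas are computed with any fixed inner product on $\bbr^n$.

\begin{lemma}\label{fancreate}
Let $g:X\to\bbr^n$ be PL on a graph $\Gamma$, and let $\mcl$ be a finite set of loops in $\Gamma$. Let $V$ be a neighborhood of a point $y\in P$, and let $R,\theta,\epsilon>0$. Then there are a graph $\Gamma'\supseteq\Gamma$ and a map $g':X\to\bbr^n$ that is PL on $\Gamma'$, such that
\begin{enumerate}
\item if $g'(x)\neq g(x)$, then $x\in V$, $|g(x)-g(y)|<\theta$, and $|g'(x)-g(y)|<R+\theta$,
\item $g'$ has a fan of mesh $5\theta$ with paths in $\Gamma'\cap V$, whose range contains $B(g(y),R+2\theta)$,
\item $\sum_{\lambda\in\mcl}A(g\lambda,g'\lambda)<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $g(y)=0$, that $V$ is open and connected, and that $|g|<\theta/2$ on $V$. Choose vectors with $|v_1|\leq\dots\leq|v_m|\leq R$ such that every vector of norm at most $R$ is within $\theta$ of one of them. Since $P$ has no isolated points, there are distinct points $y_1,\dots,y_m$ in $(P\cap V)\setminus\{y\}$. By Lemma \ref{joining}, we may add arcs in $V$ to $\Gamma$ to obtain a graph $\Gamma'$ such that $y$ and the $y_i$ lie in a tree in $\Gamma'\cap V$. Let $\sigma_i$ be the arc in this tree from $y$ to $y_i$. Number the points so that $\sigma_i$ passes through $y_j$ only if $j\leq i$. By Lemma \ref{plapprox}, there is a map $\tilde g$ that is PL on $\Gamma'$, equals $g$ on $\Gamma\cup\{y\}\cup(X\setminus V)$, and satisfies $|\tilde g|<\theta$ on $V$.

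Choose maps $\phi_j:X\to[0,1]$ that are PL on $\Gamma'$ and satisfy $\phi_j(y_j)=1$. Take their supports to be disjoint subsets of $V\setminus\{y\}$, so small that the support of $\phi_j$ meets $\sigma_i$ only if $j\leq i$. Put
\[g'=\tilde g+\sum_{j}\phi_jv_j.\]
Then (1) holds. By \eqref{areatwo}, $A(g\lambda,g'\lambda)$ is at most the sum over $j$ of $\|v_j\|$ times the length that $g\lambda$ traverses while $\lambda$ is in the support of $\phi_j$. This tends to zero as the supports shrink to the points $y_j$, so we may arrange (3).

For (2), let $\Sigma$ consist of the $\sigma_i$ and the constant path at $y$. Let $l$ be the least integer with $l\theta\geq R+2\theta$, and put $O_k=B(0,k\theta)$ for $1\leq k\leq l$. Only the covering condition needs to be checked. Let $k<l$ and $|w|\leq(k+1)\theta$. If $k\leq2$, then $w$ lies in the ball $B(0,5\theta)$ of the constant path. Otherwise, since $(k+1)\theta<R+3\theta$, there is $w'$ with $|w-w'|\leq3\theta$ and $|w'|\leq\min\{(k-2)\theta,R\}$. Choose $v_i$ within $\theta$ of $w'$. Along $\sigma_i$, we have $|g'|<\theta+|v_i|\leq k\theta$, so $g'\sigma_i$ lies in $O_k$. Moreover,
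\[|w-g'(y_i)|\leq|w-w'|+|w'-v_i|+|\tilde g(y_i)|<5\theta.\qedhere\]
\end{proof}

\section{Construction of the metric}

Fix maps $h_1,h_2,\ldots:X\to[0,1]$ such that, whenever $x\neq x'$, we have $h_n(x)=0$ and $h_n(x')=1$ for infinitely many $n$. Put $\eta_n=2^{-n}$. We will choose weights $0<\delta_n\leq2^{-n}$ for $n\geq1$ and embed $X$ in the Hilbert space $\mathbb{E}$ of real sequences with finite norm
\[\|v\|=\Big(\sum_n\delta_n^2v_n^2\Big)^{1/2}.\]
We regard $\bbr^n$ as a subspace of $\mathbb{E}$ by appending zeros, so that $\|v\|\leq|v|$ on $\bbr^n$. All areas are computed with $\|\cdot\|$. Areas in $\bbr^n$ depend only on $\delta_1,\dots,\delta_n$.

\begin{construction}\label{mainconstruction}
At the start of stage $n\geq0$, we have weights $\delta_1,\dots,\delta_n$, a graph $\Gamma_n$, finite sets $\mcl_0,\dots,\mcl_{n-1}$ of loops in $\Gamma_n$, a map $g_n:X\to\bbr^n$ that is PL on $\Gamma_n$, and a number $0<r_n\leq\eta_n$. We also have a finite family $\mathcal{W}_n$ of connected open sets of diameter at most $\eta_n$. Each $W\in\mathcal{W}_n$ is equipped with a fan of mesh $\eta_n$ for $g_n$, whose paths lie in $\Gamma_n\cap W$ and whose range contains $g_n(\ov W)$. The induction hypothesis is that every open ball $U\subseteq X$ of radius $2r_n$ satisfies at least one of the following:
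\begin{itemize}
\item[(a)] $U$ contains no simple closed curve,
\item[(b)] $g_n$ is constant on $U$,
\item[(c)] $U$ is contained in a member of $\mathcal{W}_n$.
\end{itemize}
To begin, let $r_0=1$, let $\Gamma_0$ and $\mathcal{W}_0$ be empty, and let $g_0$ be the map to $\bbr^0$.

We pass from $g_n$ to $g_{n+1}$ in five moves. The \textit{cost} of a move from $g$ to $g'$ is the sum of $A(g\lambda,g'\lambda)$ over all loops $\lambda$ placed in one of the sets $\mcl_m$ before that move. Put $\theta=\eta_{n+1}/5$ and $R=2\eta_n$. The approximations in Moves 1, 2, and 4 are taken so close that together they change each coordinate by less than $\theta/3$. Those in Moves 1 and 2 are also taken so close that the fans of $\mathcal{W}_n$ remain fans whose ranges contain the images of the sets $\ov W$.

\medskip
\textit{Move 1: flattening near the countable part of $Y$.} Choose $s>0$ with $6s\leq\eta_{n+1}$ such that the values of $(g_n,h_{n+1})$ at any two points within $4s$ of each other differ by less than $\theta/3$. The set
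\[X_s=\{x\in X\mid\rho(x,P)\geq s\}\]
is compact (it is $X$ if $P=\emptyset$), and $Y\cap X_s$ is countable. Hence the values taken on $Y\cap X_s$ by the coordinates of $(g_n,h_{n+1})$ lie in a finite union $I$ of open intervals of arbitrarily small total length. The function $\kappa(t)=\int_0^t\mathbf{1}_{\bbr\setminus I}$ is PL, $1$-Lipschitz, close to the identity, and locally constant on $I$. Apply $\kappa$ to each coordinate of $(g_n,h_{n+1})$ and call the result $(g,h)$. By \eqref{areaone}, we may assume that the move from $g_n$ to $g$ costs less than $\eta_n$.

Choose a compact neighborhood $E$ of $Y\cap X_s$ that misses $P$ and such that $(g,h)$ is constant near each point of $E$. Each point of $X_s$ either lies in the interior of $E$ or has a neighborhood containing no simple closed curve. So we may choose $0<r_{n+1}\leq\min\{r_n,s/2\}$ such that
\begin{itemize}
\item[($\ast$)] every open ball of radius $2r_{n+1}$ centered in $X_s$ lies in $E$ or contains no simple closed curve.
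\end{itemize}
The remaining moves of this stage leave $(g,h)$ unchanged on $E$.

\medskip
\textit{Move 2: choosing generators.} Apply Lemma \ref{generators} to $r_{n+1}\leq r_n$ and $\Gamma_n$ to obtain a finite set $\Lambda$ of loops in a graph $\Gamma\supseteq\Gamma_n$. Each $\lambda\in\Lambda$ lies in an open ball of radius $2r_n$, and we assign to $\lambda$ one of the types (a), (b), (c) satisfied by that ball. In type (c), choose $W\in\mathcal{W}_n$ containing $\lambda$. Enlarging $\Gamma$ by Lemma \ref{joining}, replace $\lambda$ by a conjugate in $\Gamma\cap W$ based at the origin of the fan of $W$.

Now use Lemma \ref{plapprox} to make $g$ PL on $\Gamma$ without changing it on $\Gamma_n\cup E$, keeping it constant on each loop of type (b). This move costs nothing. If $\lambda$ has type (a), its image is a tree. Thus $g\lambda$ is thin in types (a) and (b), and in these cases we put $\lambda^*=\lambda$.

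\medskip
\textit{Move 3: cancellation.} For each $\lambda$ of type (c), Lemma \ref{fanfactor} gives
\[g\lambda\sim\prod_i g\sigma_i\cdot c_i\cdot(g\sigma_i)^-,\]
where $\sigma_i$ is a path of the fan of $W$, and $c_i$ is a loop in $B(g\sigma_i(1),\eta_n)$ based at the center. Let $Z\subseteq P$ be the finite set of endpoints $\sigma_i(1)$ that occur for the various $\lambda$. As $P$ has no isolated points, there is a finite set $D\subseteq P\setminus Z$ such that every point of $P$ is at distance $<s$ from $D$.

Choose disjoint open neighborhoods $V_z$ of the points $z\in Z$, of diameter $<r_{n+1}$, whose closures miss $E\cup D$. We require that $V_z$ lie in each member of $\mathcal{W}_n$ that contains $z$, and that $g(\ov{V_z})\subseteq B(g(z),\eta_n)$. Apply Lemma \ref{circlelemma} successively to all the loops $c_i$, with $z=\sigma_i(1)$, $V=V_z$, and $K=\ov{B(g(z),\eta_n)}$. We keep the names $\Gamma$ and $g$ for the resulting graph and map. We obtain loops $\mu_i$ in $\Gamma\cap V_{\sigma_i(1)}$ with $g\mu_i\sim c_i$.

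No application changes $g$ on the graph present at that time. Hence all earlier thin equivalences persist, and the move costs nothing. In total, $g$ changes by at most $R$, and only on the sets $V_z$. For $\lambda$ of type (c), put
\[\lambda^*=\lambda\cdot\Big(\prod_i\sigma_i\cdot\mu_i\cdot\sigma_i^-\Big)^-,\]
and let $\mcl_n=\{\lambda^*\mid\lambda\in\Lambda\}$. At this moment, $g\lambda^*$ is thin for every $\lambda^*\in\mcl_n$. A loop $\lambda$ of type (c) splits in $W$ into $\lambda^*$ and the $\mu_i$. Combining this with Lemma \ref{generators}, we see that
\begin{itemize}
\item[($\ast\ast$)] every loop in $X$ of diameter $<r_n$ splits within $4\eta_n$ into members of $\mcl_n$ and loops of diameter $<r_{n+1}$.
\end{itemize}
The members of $\mcl_n$ have diameter at most $2\eta_n$.

\medskip
\textit{Move 4: adding a coordinate.} Use Lemma \ref{plapprox} to make $h$ PL on $\Gamma$ without changing it on $E$, and pass from $g=(g,0)$ to $\bar g=(g,h)$. By \eqref{areatwo}, this move costs less than $\eta_n$ if $\delta_{n+1}\leq2^{-n-1}$ is small enough. We fix such a weight.

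\medskip
\textit{Move 5: creating new fans.} Choose disjoint neighborhoods of the points $y\in D$, of diameter $<s$, that miss $E$ and the sets $V_z$. Starting from $\bar g$, apply Lemma \ref{fancreate} in each of them, with the present $R$ and $\theta$ and with $\mcl=\mcl_0\cup\dots\cup\mcl_n$. Let $\Gamma_{n+1}$ and $g_{n+1}$ be the resulting graph and map. Since the changes occur in disjoint sets, we can make the cost of the whole move less than $\eta_n$.

\medskip
We verify the induction hypothesis. For $y\in D$, let $W_y$ be the open ball of radius $3s$ about $y$, equipped with the fan of mesh $5\theta=\eta_{n+1}$ just created at $y$. Let $\mathcal{W}_{n+1}=\{W_y\mid y\in D\}$. By the choice of $s$ and our convention on approximations, $|\bar g(x)-\bar g(y)|<\theta$ whenever $\rho(x,y)\leq4s$ and $x$ lies in no $V_z$. Now let $x\in\ov{W_y}$.
\begin{itemize}
\item If Move 5 does not change the value at $x$, then allowing for Move 3 gives $|g_{n+1}(x)-\bar g(y)|<R+\theta$.
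\item If the value at $x$ is changed by the fan at $y'\in D$, then $\rho(y,y')\leq4s$ and $|g_{n+1}(x)-\bar g(y')|<R+\theta$.
\end{itemize}
In both cases, $g_{n+1}(x)$ lies in $B(\bar g(y),R+2\theta)$, and hence in the range of the fan at $y$. Finally, consider an open ball of radius $2r_{n+1}$. If its center is not in $X_s$, it lies in some $W_y$. Otherwise it satisfies (a) or (b) by ($\ast$), because it is connected and $g_{n+1}|_E$ is locally constant. This completes stage $n$.
\end{construction}

Moves 3 and 5 take place in disjoint sets, so
\[|g_{n+1}-(g_n,h_{n+1})|\leq R+3\theta\leq3\eta_n.\]
It follows that the $n$-th coordinates of the maps $g_m$ converge uniformly to a map $f_n$ with $|f_n-h_n|\leq12\eta_n$. Therefore $f=(f_1,f_2,\dots):X\to\mathbb{E}$ is continuous and injective, and
\[d(x,x')=\|f(x)-f(x')\|\]
is a compatible metric on $X$. Each move of stage $n$ changes the map by at most $3\eta_n$ in the norm $\|\cdot\|$. Thus the whole sequence of maps produced by the moves converges uniformly to $f$ in $\mathbb{E}$.

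\begin{lemma}\label{discs}
For each $n$ and each $\lambda\in\mcl_n$, the loop $f\lambda$ extends to a map $u_\lambda$ from the closed unit disc to $\mathbb{E}$ such that
\begin{enumerate}
\item on each compact subset of the open disc, $u_\lambda$ is Lipschitz and takes values in a finite-dimensional subspace,
\item the diameters of the images of the $u_\lambda$, $\lambda\in\mcl_n$, tend to zero as $n\to\infty$,
\item the sum of the areas of all the maps $u_\lambda$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be the map obtained in Move 3 of stage $n$. On a central subdisc, let $u_\lambda$ be a Lipschitz null-homotopy of the thin loop $g\lambda$ within its own image. On consecutive concentric annuli converging to the unit circle, use the straight-line homotopies of $\lambda$ determined by all subsequent moves. Uniform convergence shows that $u_\lambda$ extends continuously by $f\lambda$, and (1) is clear.

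The image of $u_\lambda$ lies within $\sum_{m\geq n}15\eta_m$ of the image of $f\lambda$. Since $\diam\lambda\leq2\eta_n$ and $f$ is uniformly continuous, (2) follows. The central subdiscs have area zero, so the sum in (3) is the total cost of all moves, which is at most $\sum_m3\eta_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fillingthm}]
We use the metric $d$ defined above and identify $X$ with $f(X)$. Enumerate the maps of Lemma \ref{discs} as $u_1,u_2,\dots$, in order of increasing stage. To make their interiors embedded and disjoint, we work in the Hilbert sum of $\mathbb{E}$ with one copy $\bbr^3_j$ of $\bbr^3$ for each $j$. For $\zeta$ in the closed unit disc, put
\[\tilde u_j(\zeta)=\big(u_j(\zeta),\,b_j(\zeta)(1,\zeta)\big)\in\mathbb{E}\oplus\bbr^3_j,\qquad b_j(\zeta)=\int_{\zeta_1^2+\zeta_2^2}^1\chi_j(t)\,dt,\]
where $\chi_j$ is positive, continuous, and decreasing on $[0,1)$. The derivative of $u_j$ is locally bounded in the open disc. Hence we may choose $\chi_j$ so that $(b_j+\|\nabla b_j\|)(1+\|Du_j\|)$ is uniformly as small as we please. In particular, we may assume that the area of $\tilde u_j$ exceeds that of $u_j$ by less than $2^{-j}$, and that $\|\tilde u_j-u_j\|<2^{-j}$.

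Let $\Delta_j$ be the image of the open disc under $\tilde u_j$. The point $\zeta$ can be recovered continuously from the non-zero vector $b_j(\zeta)(1,\zeta)$, so $\Delta_j$ is homeomorphic to an open disc. By the area formula and Lemma \ref{discs}, $\sum_j\mch^2(\Delta_j)<\infty$.

Let $X_N'$ be the union of $X$ with the discs $\Delta_j$ that come from the sets $\mcl_n$, $n\geq N$. Each such $\Delta_j$ is open in $X_N'$, being the set of points with non-zero component in $\bbr^3_j$. These discs are therefore the components of $X_N'\setminus X$, and $X_N'$ is an area extension of $(X,d)$. Its excess area is less than $\epsilon$ when $N$ is large.

By ($\ast\ast$) and Lemmas \ref{infiniteproduct} and \ref{discs}, every loop in $X$ of $\rho$-diameter $<r_N$ is null-homotopic in $X_N'$. Since $d$ and $\rho$ are uniformly equivalent, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
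Let $d$ be the metric of Theorem \ref{fillingthm}. Given $\epsilon>0$, choose an area extension $X'$ as in that theorem. By Lemma \ref{cechlemma}, there is $k$ such that each element of $K_k$ is a $G$-linear combination of loops that are null-homotopic in $X'$. Thus $d_1(a,0)<\epsilon$ for all $a\in K_k$. Conversely, every $K_k$ contains a $d_1$-ball about $0$ by Lemma \ref{lowerbound}. Hence the translation-invariant pseudometric $d_1$ and the subgroups $K_k$ define the same group topology on $H_1(X;G)$. The Hausdorff completion of this topological group is $\hat H_d(X;G)$ by definition, and it is $\check H_1(X;G)$ by Lemma \ref{cechlemma}.
\end{proof}

\begin{remark}
Eda and Kawamura \cite{EKsurj} proved that $H_1(X;\bbz)\to\check H_1(X;\bbz)$ is surjective for every Peano continuum $X$. Consequently, for the metric of Theorem \ref{mainthm}, the group $H_d(X;\bbz)$ is already complete and is isomorphic to $\check H_1(X;\bbz)$.
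\end{remark}

\section{A remark on planarity}

MacLane's theorem says that a finite graph is planar if and only if its cycle space is generated by a family of cycles that uses no edge more than twice. It has been extended to locally finite graphs \cite{BS} and to graph-like continua \cite{CRR}. Georgakopoulos conjectured an analogue for compact, locally connected, metrizable spaces that are locally embeddable in $S^2$: such a space should embed in $S^2$ if and only if, for some compatible metric $d$, the group $\hat H_d$ is spanned by a simple set of circles \cite[Conjecture 1.5]{Gcycles}. Simplicity is a restriction on how the circles overlap, in the spirit of MacLane's condition (see \cite{Glengths}). The ``if'' direction fails, even for one-dimensional spaces and for circles that do not meet at all.

\begin{proposition}
There is a one-dimensional Peano continuum $X$ that is locally embeddable in $S^2$ but does not embed in $S^2$, with a compatible metric $d$ and pairwise disjoint circles $C_0,C_1,\dots$ having the following property. For every abelian group $G$, each element of $\hat H_d(X;G)$ is uniquely an unconditionally convergent sum $\sum_ia_i[C_i]$ with $a_i\in G$.
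\end{proposition}

\begin{proof}
Let $M$ be a flat M\"obius band with core circle $C_0$. The boundary of $M$ and three disjoint segments crossing the band form a copy $K$ of $K_{3,3}$. Choose round open discs $D_1,D_2,\dots$ with dense union, whose closures are disjoint closed discs missing $K\cup C_0$. Put $X=M\setminus\bigcup_iD_i$ and $C_i=\partial D_i$ for $i\geq1$.

A geodesic of $M$ between points of $X$ becomes a path in $X$, at most $\pi/2$ times as long, if each chord of a disc $D_i$ is replaced by the shorter boundary arc. Thus $X$ is a Peano continuum. It is one-dimensional and locally planar because it is nowhere dense in $M$. It is not planar because it contains $K$.

Let $M_k=M\setminus(D_1\cup\dots\cup D_k)$. Then $H_1(M_k;G)=\bigoplus_{i=0}^kG[C_i]$, and $[C_i]=0$ in this group for $i>k$. By continuity of \v{C}ech homology, $\check H_1(X;G)=\varprojlim_kH_1(M_k;G)$ is the topological product $\prod_{i\geq0}G[C_i]$. Now apply Theorem \ref{mainthm}.
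\end{proof}

Construction \ref{mainconstruction} controls areas but not lengths, and the loops $f\lambda$ may fail to be rectifiable. This leaves the following question.

\begin{question}
Can the metric in Theorem \ref{mainthm} always be chosen to be geodesic?
\end{question}

\end{document}
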